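\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\A}{\mathcal A}
\newcommand{\J}{\mathcal J}
\newcommand{\rA}{\overline{\mathcal A}}
\newcommand{\rJ}{\overline{\mathcal J}}
\newcommand{\Leb}{\mathcal L^2}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\newcommand{\step}[2]{\par\medskip\noindent\textbf{Step #1. #2.} }

\begin{document}

\title[Planar BV maps with finite strict relaxed area]
{Classification of planar BV maps with finite strict relaxed area}
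\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the area of the graph of an arbitrary map $u\in BV(\Omega,\R^m)$,
$\Omega\subset\R^2$, relaxed with respect to strict convergence. Over the boundary of
almost every square, the graph of $u$ with its jumps filled by segments is a closed
rectifiable curve. We prove that the relaxed area is the limit of averages of the least
areas of discs spanning these curves. This also characterizes the maps for which it is
finite. The proof adapts the construction with grids and guidelines by which Campbell,
Kauranen and Radici classified strict limits of planar $BV$ homeomorphisms. As
applications, we characterize the planar Sobolev maps that can be approximated in area by
smooth maps, and we compute the relaxed total variation of the Jacobian of every planar
$W^{1,p}$ map, $1<p<2$.
\end{abstract}

\maketitle

\section{Introduction}

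Assigning an area to a non-smooth graph of codimension greater than one is a long-standing
problem in the calculus of variations, and a model for the relaxation of polyconvex
energies. Let $\Omega\subset\R^2$ be bounded and open. For a matrix $\xi\in\R^{m\times2}$
with columns $\xi_1,\xi_2$ put $M(\xi)=(1,\xi,\xi_1\wedge\xi_2)$. The area of the graph of
$v:\Omega\to\R^m$ and the total variation of its Jacobian are
$$
\A(v,\Omega)=\int_\Omega|M(\nabla v)|\,dx,\qquad
\J(v,\Omega)=\int_\Omega|\partial_1v\wedge\partial_2v|\,dx,
$$
all norms being Euclidean. For $m=1$ the relaxation of $\A$ in $L^1$ is the familiar area
of a $BV$ function. For $m\geq2$, Acerbi and Dal Maso \cite{AD} confirmed a conjecture of
De Giorgi \cite{DG} by showing that this relaxation is not subadditive in $\Omega$.
Moreover, Giaquinta, Modica and Sou\v cek \cite{GMS} found Sobolev maps whose graphs have
finite area and no interior boundary, and yet cannot be approximated in area by smooth
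graphs.

These phenomena led Bellettini, Carano and Scala \cite{BCS1,BCS2} and Mucci \cite{Mu} to
relax in a finer topology. Let $v_k\in C^1(\Omega,\R^m)$ tend to $u\in BV(\Omega,\R^m)$ in
$L^1$. The convergence is \emph{strict} if $|Dv_k|(\Omega)\to|Du|(\Omega)$, and one sets
\begin{equation}\label{relax}
\rA(u,\Omega)=\inf\Big\{\liminf_{k\to\infty}\A(v_k,\Omega):\
v_k\in C^1(\Omega,\R^m),\ v_k\to u\text{ strictly}\Big\}.
\end{equation}
The functional $\rJ$ is defined in the same way. The convergence is \emph{m-strict} if
$(|D_1v_k|+|D_2v_k|)(\Omega)\to(|D_1u|+|D_2u|)(\Omega)$, and \emph{area-strict} if
$\int_\Omega\sqrt{1+|\nabla v_k|^2}\to\int_\Omega\sqrt{1+|\nabla u|^2}+|D^su|(\Omega)$. By
Reshetnyak's continuity theorem, area-strict convergence implies strict convergence, and
strict convergence implies m-strict convergence.

The value of $\rA$ has been computed for particular classes of maps. These include singular
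maps into the circle \cite{BCS1}, piecewise Lipschitz maps \cite{BCS2}, and $0$-homogeneous
maps, treated by Carano \cite{Ca}. Scala \cite{Sc} proved that $\rA(u,\cdot)$ is always the
trace of a Borel measure, also for more general polyconvex energies, and that the
corresponding statement fails on domains of dimension three or more. Most recently, Mucci
and Scala \cite{MS} obtained explicit formulas for polyconvex energies on several classes of
maps. To our knowledge, two basic problems have remained open: to find the value of $\rA$
for a general $u$, and to characterize the maps for which it is finite (see the introduction
of \cite{Ca}).

We solve both with an idea from the theory of planar homeomorphisms. Extending work of De
Philippis and Pratelli \cite{PP}, Campbell, Kauranen and Radici \cite{CKR} showed that the
m-strict limits of planar $BV$ homeomorphisms can be recognized on one-dimensional grids.
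They fill the jumps of the map on a grid with segments and ask that the resulting curves do
not cross. To build approximations, they add a much finer family of \emph{guidelines} and
apply the minimal extension of Pratelli and Radici \cite{PR} cell by cell. Here the
no-crossing condition is replaced by a quantitative one, which bounds the area needed to
span the curves.

Let $Q(x,r)$ be the closed axis-parallel square with centre $x$ and side $r$, and let
$\Omega_r=\{x:Q(x,r)\subset\Omega\}$. For almost every $x\in\Omega_r$, the graph of $u$ over
the boundary of $Q=Q(x,r)$, with its jumps filled by segments, is a closed rectifiable curve
in $\R^{2+m}$. Let $P(u,Q)$ be the infimum of the areas of the discs that span it, and let
$P_0(u,Q)$ be the same quantity for its projection to $\R^m$ (Definition~\ref{defgraph}).
Put
$$
\Phi_r(u,\Omega)=\frac1{r^2}\int_{\Omega_r}P(u,Q(x,r))\,dx .
$$
We say that $u$ satisfies the \emph{Plateau condition} with a finite Borel measure $\lambda$
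on $\Omega$ if
\begin{equation}\label{PC}
P(u,Q(x,r))\leq\lambda(Q(x,r))\quad\text{for every $r>0$ and almost every }x\in\Omega_r .
\end{equation}

\begin{thm}\label{main}
Let $\Omega\subset\R^2$ be bounded and open, and let $u\in BV(\Omega,\R^m)$. Then
\begin{equation}\label{formula}
\rA(u,\Omega)=\lim_{r\to0}\Phi_r(u,\Omega)=\sup_{r>0}\Phi_r(u,\Omega).
\end{equation}
This value is finite if and only if $u$ satisfies the Plateau condition with some finite
measure. It does not change if m-strict or area-strict convergence is used in \eqref{relax}.
\end{thm}

For instance, let $u(x)=x/|x|$. The centres of the squares that contain the origin fill a
set of measure $r^2$, and for these squares $P(u,Q)$ is close to $\pi$. This accounts for
the extra term $\pi$ found in \cite{BCS1}. Formula \eqref{formula} is in the spirit of the
classical descriptions of the Lebesgue area of a continuous surface through fine
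subdivisions \cite{Ce}. It also identifies the measure whose existence was proved in
\cite{Sc}; our proof does not use that result.

\begin{thm}\label{measure}
For every $u\in BV(\Omega,\R^m)$,
$$
\rJ(u,\Omega)=\lim_{r\to0}\frac1{r^2}\int_{\Omega_r}P_0(u,Q(x,r))\,dx .
$$
If $\rA(u,\Omega)<\infty$, then $\rA(u,\cdot)$ and $\rJ(u,\cdot)$ are the traces on open
sets of finite Borel measures $\mu$ and $\tau$. The measure $\mu$ is the smallest one with
which $u$ satisfies the Plateau condition, and its Lebesgue decomposition satisfies
$$
\mu=|M(\nabla u)|\Leb+\mu^s,\qquad \max\{|D^su|,\tau^s\}\leq\mu^s\leq|D^su|+\tau^s .
$$
\end{thm}

In particular, $\mu^s=\tau^s$ for Sobolev maps. The next statement shows that, on planar
domains, the only obstruction to approximation in area is the lack of cheap spanning discs.

\begin{corollary}\label{inarea}
Let $u\in W^{1,1}(\Omega,\R^m)$ and $\A(u,\Omega)<\infty$. There are smooth maps $v_k$ with
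$v_k\to u$ and $M(\nabla v_k)\to M(\nabla u)$ in $L^1(\Omega)$ if and only if $u$ satisfies
the Plateau condition with the measure $|M(\nabla u)|\Leb$.
\end{corollary}

The relaxation of $\J$ in the weak topology of $W^{1,p}$ goes back to Marcellini \cite{Ma}.
It has been computed for maps with a point singularity \cite{FFM,Pa}, and in cases where it
agrees with the total variation of the distributional determinant \cite{DP}. We obtain its
value for all planar maps, and find that the weak and strong relaxations agree.

\begin{thm}\label{sobolev}
Let $1<p<2$ and $u\in W^{1,p}(\Omega,\R^m)$. The values $\rA(u,\Omega)$ and $\rJ(u,\Omega)$
do not change if strict convergence is replaced in their definitions by weak convergence in
$W^{1,p}$, or by strong convergence in $W^{1,p}$.
\end{thm}

The lower bound in Theorem~\ref{main} follows by slicing. For the upper bound, we cut
$\Omega$ into convex cells and span the curve over each cell by a solution of the Plateau
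problem, which is a graph by Rad\'o's argument. The resulting map has the right area. The
difficulty is to show that it converges \emph{strictly}, since nothing in the Plateau
problem refers to the total variation.

We handle this through the harmonic parametrization of the minimal disc. The Jacobian of two
harmonic functions is controlled by the product of their boundary variations. This suffices
where $u$ is nearly affine, but it loses a constant factor where $Du$ is singular. There we
use guidelines. As in \cite{CKR2}, their direction is given by Alberti's rank-one theorem.
We space them so that the cells are very thin in the direction in which $u$ varies. On such
cells the principal term has an estimate with constant one, and the other terms are small.
Since these cells are oblique, we must first transfer the information from axis-parallel
squares to general convex polygons.

Section~\ref{sec:prel} contains the slicing facts and the extension theorem.
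Section~\ref{sec:PC} studies the Plateau condition and carries out the transfer to polygons.
Theorem~\ref{main} is proved in Section~\ref{sec:proof}, and the remaining statements in
Section~\ref{sec:cons}.

\section{Preliminaries}\label{sec:prel}

We write $\D$ for the open unit disc, $|E|$ for Lebesgue measure, $\ell(\Gamma)$ for the
length of a curve, and $V(f,S)$ for the variation of $f$ along a curve $S$. A \emph{polygon}
is always compact and convex, with non-empty interior. Constants $C$ depend only on $m$
unless we say otherwise.

The \emph{Plateau area} of a Lipschitz curve $\Gamma:\partial\D\to\R^N$ is
$$
P(\Gamma)=\inf\Big\{\int_\D|\partial_1F\wedge\partial_2F|:\
F:\overline\D\to\R^N\text{ Lipschitz},\ F|_{\partial\D}=\Gamma\Big\}.
$$
The following properties are standard; compare \cite{BCS2,Ca} for $N=2$.

\begin{lemma}\label{Pprop}
\begin{enumerate}
\item[(i)] $P(\Gamma)$ is invariant under weakly monotone changes of parameter. Thus $P$ is
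defined on all closed rectifiable curves, and $\overline\D$ may be replaced by a polygon,
with any Lipschitz parametrization of the curve prescribed on its boundary.
\item[(ii)] $|P(\Gamma_0)-P(\Gamma_1)|\leq\|\Gamma_0-\Gamma_1\|_\infty
(\ell(\Gamma_0)+\ell(\Gamma_1))$.
\item[(iii)] If $\Gamma$ stays within distance $d$ of a straight line, then
$P(\Gamma)\leq2d\,\ell(\Gamma)$.
\item[(iv)] Replacing a subarc of length $l$ by its chord, of length $c$, changes $P$ by at
most $l\sqrt{l^2-c^2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
A Lipschitz homotopy between two curves can be attached to any spanning disc, so its area
bounds the difference of their Plateau areas. Two Lipschitz parametrizations of one curve
are joined by interpolating linearly in the arc length parameter. This homotopy has zero
area, which gives (i).

For (ii), parametrize both curves by the arc length of the pair $(\Gamma_0,\Gamma_1)$. The
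linear homotopy then has area at most
$\frac12\int|\Gamma_0-\Gamma_1|(|\Gamma_0'|+|\Gamma_1'|)$. Comparing $\Gamma$ with its
projection onto the line gives (iii). In (iv), the arc lies in an ellipsoid whose foci are
its endpoints, and hence within distance $\frac12\sqrt{l^2-c^2}$ of a line containing the
chord. Move it linearly to its projection onto this line, and then inside the line to the
chord.
\end{proof}

\subsection{Choosing lines}

Let $u\in BV(\Omega,\R^m)$. We denote by $S_u$ its approximate discontinuity set, by $J_u$
its jump set, and by $[u]=u^+-u^-$ the jump. Outside $S_u$ we identify $u$ with its
approximate limit. Recall that $|S_u|=0$.

Call a line $L$ \emph{good} if $L\cap S_u$ is a countable subset of $J_u$, the restriction
of $u$ to $(L\cap\Omega)\setminus S_u$ is continuous and has finite variation, and its
one-sided limits at the points of $L\cap J_u$ are $u^\pm$. If $L$ is oriented by a unit
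vector $e$, we write $D_Lu$ for the derivative of this restriction, regarded as a measure on
$L$.

For a convex positively $1$-homogeneous $h:\R^m\to[0,\infty)$ and a vector measure $\sigma$,
put $h(\sigma)=h(d\sigma/d|\sigma|)\,|\sigma|$. By \cite[Theorems 3.103, 3.107, 3.108]{AFP},
almost every line parallel to $e$ is good, and for every Borel set $E\subset\Omega$
\begin{equation}\label{slicing}
\int h(D_Lu)(E\cap L)\,dL=h(D_eu)(E).
\end{equation}
Here $dL$ is Lebesgue measure on the lines parallel to $e$. The same identity holds
separately for the absolutely continuous, Cantor and jump parts of the derivative. We write
$D^ju$ for the jump part and $D^du=Du-D^ju$ for the diffuse part.

We will use \eqref{slicing} in the following form. Translate a family of lines parallel to
$e$, spaced at distance $d$, uniformly over one period. Then
\begin{equation}\label{mean}
\text{the mean of }\sum_Lh(D_Lu)(E\cap L)\text{ equals }d^{-1}h(D_eu)(E).
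\end{equation}

\subsection{Properties of strict limits}

The next lemma comes from \cite[Proposition 2.3]{CHKR} and \cite[Section 2]{CKR}. We include
the argument for a general open set.

\begin{lemma}\label{strictlines}
Let $v_k\in C^1(\Omega,\R^m)$ converge to $u$ m-strictly. After passing to a subsequence,
almost every horizontal or vertical line $L$ has the following properties. We have
$v_k\to u$ pointwise on $(L\cap\Omega)\setminus S_u$, and $V(v_k,S)\to V(u,S)$ for every
compact segment $S\subset L\cap\Omega$ with endpoints outside $S_u$.
\end{lemma}

\begin{proof}
By lower semicontinuity, $|D_iv_k|(\Omega)\to|D_iu|(\Omega)$ for each $i=1,2$. Along a
subsequence, $v_k\to u$ in $L^1(L\cap\Omega)$ for almost every $L$, and then
$\liminf V(v_k,L\cap\Omega)\geq V(u,L\cap\Omega)$. The integrals of these quantities with
respect to $dL$ converge. Hence $V(v_k,L\cap\Omega)\to V(u,L\cap\Omega)$ in $L^1(dL)$, and
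almost everywhere along a further subsequence.

On such a line, lower semicontinuity on the interior of $S$ and on its complement gives
$V(v_k,S)\to V(u,S)$. A point outside $S_u$ lies inside segments $S$ with $V(u,S)$
arbitrarily small. Together with $L^1$ convergence, this gives pointwise convergence.
\end{proof}

\subsection{Minimal area extension}

We need two classical results. The first is Douglas' solution of the Plateau problem,
together with boundary regularity; see \cite{Do}, \cite{HH} and \cite[Chapter II]{La}. The
second is the Rad\'o--Kneser--Choquet theorem \cite[Chapter 3]{Du}.

\begin{thm}\label{classical}
\begin{enumerate}
\item[(a)] Let $\Gamma$ be a smooth embedded closed curve in $\R^N$. There is a harmonic map
$H\in C^1(\overline\D,\R^N)$ with $|\partial_1H|=|\partial_2H|$ and
$\partial_1H\cdot\partial_2H=0$, which maps $\partial\D$ homeomorphically onto $\Gamma$ and
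has area at most $P(\Gamma)$.
\item[(b)] The harmonic extension of a homeomorphism from $\partial\D$ onto the boundary of
a bounded convex planar domain is a homeomorphism between the closures. Its Jacobian does
not vanish in $\D$.
\end{enumerate}
\end{thm}

The next estimate is a relative of the isoperimetric inequality for harmonic surfaces. Two
arcs of the circle are \emph{interlaced} if their four endpoints are distinct and alternate.

\begin{lemma}\label{bilinear}
Let $F,G$ be the harmonic extensions of continuous functions $f,g:\partial\D\to\R$ of
bounded variation. Then
$$
\int_\D|dF\wedge dG|\leq\tfrac12V(f,\partial\D)\,V(g,\partial\D).
$$
If $\{f>s\}$ and $\{g>t\}$ are interlaced arcs whenever $\min f<s<\max f$ and
$\min g<t<\max g$, then the integral is at most $\osc f\cdot\osc g$.
\end{lemma}

\begin{proof}
Let $\omega_I:\D\to(0,1)$ be the harmonic measure of an arc $I$. Its level sets are arcs of
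circles, or lines, through the endpoints of $I$. If $I$ and $I'$ have the same endpoints,
then $d\omega_I\wedge d\omega_{I'}=0$. Otherwise, two such circles are distinct and meet at
most twice. So $(\omega_I,\omega_{I'}):\D\to(0,1)^2$ is at most two-to-one, and the area
formula gives $\int_\D|d\omega_I\wedge d\omega_{I'}|\leq2$.

If the arcs are interlaced, the two circles meet both inside and outside $\D$ on the Riemann
sphere. The map is then injective, and the bound improves to $1$.

For almost every $s$ in the range of $f$, the set $\{f>s\}$ consists of finitely many arcs,
say $n(s)$, and $2\int n(s)\,ds\leq V(f,\partial\D)$. Moreover,
$dF=\int d\omega_{\{f>s\}}\,ds$. The same holds for $g$. Both claims follow by integrating
the bounds for arcs in $s$ and $t$.
\end{proof}

For a polygon $R$ and a Lipschitz map $\varphi:\partial R\to\R^m$, let $P(\varphi,R)$ be the
Plateau area of the graph of $\varphi$. For a unit vector $\eta\in\R^m$ put
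$h_\eta(w)=\dist(w,[0,\infty)\eta)$. This function is convex and positively $1$-homogeneous.

\begin{thm}[Minimal area extension]\label{extension}
Let $R$ be a polygon and let $\varphi:\partial R\to\R^m$ be Lipschitz. There are Lipschitz
maps $v_k:R\to\R^m$, equal to $\varphi$ on $\partial R$, such that
\begin{align}
\limsup_k\A(v_k,R)&\leq P(\varphi,R),\label{ext1}\\
\limsup_k\int_R|\nabla v_k-A|&\leq C\diam R\cdot V(\varphi-Ax,\partial R)
\quad\text{for all }A\in\R^{m\times2}.\label{ext2}
\end{align}
Suppose that $R$ is a rectangle, with sides $S_0,S_1$ of length $a$ parallel to a unit
vector $\nu$ and sides $T_0,T_1$ of length $b$. Then, for every unit vector $\eta$,
\begin{equation}\label{ext3}
\begin{split}
\limsup_k\int_R|\nabla v_k|\leq{}&b\,V(\varphi,S_0)
+Cb\int_{S_0\cup S_1}h_\eta(\partial_\nu\varphi)\\
&+Cb\,V(\varphi,T_0\cup T_1)+Ca\,V(\varphi,\partial R).
\end{split}
\end{equation}
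\end{thm}

\begin{proof}
Assume that $0$ is an interior point of $R$, and parametrize $\partial R$ by the polar angle
as $x(\theta)$. Take smooth convex domains $R_k\ni0$, compactly contained in the interior of
$R$ and converging to $R$. Let $x_k(\theta)$ be the polar parametrization of $\partial R_k$.
By convexity, the $x_k$ are equi-Lipschitz and converge to $x$ in $W^{1,1}$. Let $\psi_k$ be
a mollification of $\psi=\varphi\circ x$, at a scale tending to zero, such that
$\|\psi_k-\psi\|_\infty\leq\dist(R_k,\partial R)$. The smooth embedded curves
$c_k=(x_k,\psi_k)$ converge to $c=(x,\psi)$ uniformly and in $W^{1,1}$.

Let $H_k=(X_k,Y_k)$ be given by Theorem~\ref{classical}(a) for $c_k$. Its boundary values
are $c_k\circ\alpha_k$, where $\alpha_k$ is a homeomorphism of the circle. By part (b),
$X_k:\overline\D\to\overline{R_k}$ is a homeomorphism with non-zero Jacobian in $\D$. This is
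Rad\'o's argument; see \cite[\S7]{Os}.

The Jacobian is also non-zero at each $z\in\partial\D$. Indeed, Hopf's lemma, applied to an
affine function supporting $R_k$ at $X_k(z)$, shows that $\partial_rX_k(z)$ is transversal to
$\partial R_k$. Conformality then gives $\partial_\theta H_k(z)\neq0$. This vector is a
multiple of $c_k'$, so $\partial_\theta X_k(z)$ is a non-zero vector tangent to
$\partial R_k$.

Consequently $v_k=Y_k\circ X_k^{-1}$ is Lipschitz on $\overline{R_k}$. By the choice of
$\psi_k$, the map that equals $v_k$ on $\partial R_k$ and $\varphi$ on $\partial R$ is
Lipschitz, with a constant independent of $k$. We extend it to $R\setminus R_k$ with bounded
Lipschitz constant. Since $|R\setminus R_k|\to0$, this set does not contribute to the limits
in the statement.

Now $\A(v_k,R_k)\leq P(c_k)\to P(c)$ by Lemma~\ref{Pprop}(ii), which proves \eqref{ext1}.
For a unit vector $e$, a change of variables and Lemma~\ref{bilinear}, applied to each
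component, give
\begin{equation}\label{direction}
\begin{split}
\int_{R_k}|\partial_ev_k-Ae|&=\int_\D\big|d(Y_k-AX_k)\wedge d(X_k\cdot e^\perp)\big|\\
&\leq C\,V(\psi_k-Ax_k)\,V(x_k\cdot e^\perp),
\end{split}
\end{equation}
where variations are taken over the circle. The last factor is twice the width of $R_k$ in
the direction $e^\perp$. This proves \eqref{ext2}.

For \eqref{ext3}, use coordinates $(s,t)$ in which $R=[0,a]\times[0,b]$ and
$\partial_s=\partial_\nu$. Let $S_i=\{t=ib\}$ and $T_i=\{s=ia\}$. By \eqref{direction} with
$A=0$, the derivative $\partial_tv_k$ contributes at most $Ca\,V(\varphi,\partial R)$. To
treat $\partial_sv_k$, put
$$
p_i(s)=\int_0^s\big(\eta\cdot\partial_s\varphi(s',ib)\big)^+ds',\qquad
l=\min\{p_0(a),p_1(a)\}.
$$
Define $y:\partial R\to\R$ by $y=\min\{p_i,l\}$ on $S_i$, $y=0$ on $T_0$ and $y=l$ on $T_1$.
Let
$$
E=\int_{S_0\cup S_1}h_\eta(\partial_s\varphi)+V(\varphi,T_0\cup T_1).
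$$
On $S_i$ we have $|\partial_s\varphi-\eta p_i'|=h_\eta(\partial_s\varphi)$. The increments of
$\varphi$ around $\partial R$ sum to zero, so $|p_0(a)-p_1(a)|\leq E$. It follows that
$V(\varphi-\eta y,\partial R)\leq2E$.

Let $\hat y_k$ and $\hat t_k$ be the harmonic extensions of $y\circ x\circ\alpha_k$ and
$t\circ x\circ\alpha_k$. The harmonic map $Y_k-\eta\hat y_k$ has boundary variation at most
$2E+o(1)$. The harmonic function $t\circ X_k-\hat t_k$ has boundary variation $o(1)$, while
that of $\hat t_k$ is $2b$. By bilinearity and the first part of Lemma~\ref{bilinear},
$$
\int_{R_k}|\partial_sv_k|=\int_\D|dY_k\wedge d(t\circ X_k)|
\leq\int_\D|d\hat y_k\wedge d\hat t_k|+CbE+o(1).
$$
Each non-trivial superlevel set of $y$ is an arc with one endpoint inside each $S_i$. Each
non-trivial superlevel set of $t$ is an arc with one endpoint inside each $T_i$. These arcs
are interlaced, so the last integral is at most $bl\leq b\,V(\varphi,S_0)$.
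\end{proof}

\section{The Plateau condition for $BV$ maps}\label{sec:PC}

Fix $u\in BV(\Omega,\R^m)$.

\begin{definition}[Good polygons and completed graphs]\label{defgraph}
A polygon $R\subset\Omega$ is \emph{good} if its sides lie on good lines and its vertices
lie outside $S_u$. The \emph{completed graph} $\Gamma(u,R)$ is the closed curve in
$\R^{2+m}$ that follows $x\mapsto(x,u(x))$ around $\partial R$ and, at each jump point $x$,
runs along the segment in $\{x\}\times\R^m$ between the one-sided limits. We put
$P(u,R)=P(\Gamma(u,R))$. We denote by $P_0(u,R)$ the Plateau area of the projection of
$\Gamma(u,R)$ to $\R^m$.
\end{definition}

Up to parametrization, this projection is the geometrical representative of \cite{CKR}. The
length of $\Gamma(u,R)$ is at most $\ell(\partial R)+V(u,\partial R)$. For each $r$, the
square $Q(x,r)$ is good for almost every $x\in\Omega_r$.

\begin{lemma}\label{continuity}
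Let $R$ be good. Suppose that Lipschitz maps $\varphi_k:\partial R\to\R^m$ converge to $u$
pointwise on $\partial R\setminus S_u$, and that
$\limsup_kV(\varphi_k,\partial R)\leq V(u,\partial R)$. Then $P(\varphi_k,R)\to P(u,R)$.
\end{lemma}

\begin{proof}
By lower semicontinuity on complementary arcs, $V(\varphi_k,I)\to V(u,I)$ for every arc $I$
with endpoints outside $S_u$. Given $\delta>0$, divide $\partial R$ into finitely many
segments $I=[x,x']$, with endpoints outside $S_u$, such that
\begin{equation}\label{straight}
\big(\ell(I)+V(u,I)\big)^2-|u(x')-u(x)|^2<\delta^2 .
\end{equation}
To do this, enclose each of the finitely many jumps of size at least $\delta/2$ in a
sufficiently short segment. Then cut the rest into segments with $\ell(I)+V(u,I)<\delta$.

For large $k$, inequality \eqref{straight} also holds for $\varphi_k$. In $\Gamma(u,R)$ and
in the graph of $\varphi_k$, replace the arcs over these segments by their chords. By
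Lemma~\ref{Pprop}(iv), each Plateau area changes by at most
$\delta(\ell(\partial R)+V(u,\partial R)+1)$. The inscribed polygonal curves for $\varphi_k$
converge to the one for $u$. Apply Lemma~\ref{Pprop}(ii) and let $\delta\to0$.
\end{proof}

\begin{remark}\label{interpolation}
The lemma applies to piecewise affine interpolants of $u$ on $\partial R$, provided that the
nodes lie outside $S_u$, include the vertices, and have mesh tending to zero. The same proof
works for $P_0$. Taking equally spaced nodes shows that $P(u,Q(x,r))$ and $P_0(u,Q(x,r))$
are measurable in $x$.
\end{remark}

We also record a comparison with affine maps. The graph of an affine map with gradient $A$
over $\partial R$ bounds a flat polygon, so its Plateau area is $|M(A)||R|$. Choose the
affine map to agree with $u$ at a vertex and put $V=V(u-Ax,\partial R)$. Then
Lemma~\ref{Pprop}(ii) gives
\begin{equation}\label{affine}
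\big|P(u,R)-|M(A)||R|\big|\leq V\big(V+2(1+|A|)\ell(\partial R)\big).
\end{equation}
The same holds for Lipschitz boundary data in place of $u$.

\begin{lemma}\label{subadd}
If a good polygon $R$ is tiled by finitely many good polygons $R_i$, then
$P(u,R)\leq\sum_iP(u,R_i)$.
\end{lemma}

\begin{proof}
The union of the $\partial R_i$ is a finite graph whose vertices lie outside $S_u$. On each
edge, parametrize the completed graph of $u$ with constant speed. By Lemma~\ref{Pprop}(i),
we can extend this map to each $R_i$ with area arbitrarily close to $P(u,R_i)$. The
extensions glue to a Lipschitz map on $R$ that spans $\Gamma(u,R)$.
\end{proof}

Fix a countable dense set $\mathcal D$ of unit vectors that contains $e_1,e_2$ and is
invariant under rotation by $\pi/2$.

\begin{prop}[From squares to polygons]\label{transfer}
Suppose that $\Phi:=\liminf_{r\to0}\Phi_r(u,\Omega)$ is finite. Then there are a Borel
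measure $\mu$ on $\Omega$ with $\mu(\Omega)\leq\Phi$ and a family of good lines, called
\emph{admissible}, with the following properties.
\begin{enumerate}
\item[(i)] For each $e\in\mathcal D$, almost every line parallel to $e$ is admissible.
\item[(ii)] Admissible lines are null sets for $\mu$ and for $|Du|$.
\item[(iii)] $P(u,R)\leq\mu(R)$ for every good polygon $R$ with sides on admissible lines.
\end{enumerate}
\end{prop}

\begin{proof}
Constants in this proof may depend on $u$, $\Omega$ and $\Phi$. We will tile $R$ by a fine
square grid. The cells cut by $\partial R$ will be negligible, because their completed
graphs are close to straight lines.

\step{1}{Choice of the scales}
Enumerate $\mathcal D$ starting with $e_1,e_2$. Put $n=[u]/|[u]|$ on $J_u$. For $k\geq2$
choose $\zeta_k\in C_c(\Omega,\R^m)$ with $\int|n-\zeta_k|\,d|D^ju|\leq2^{-k}$, and put
$g_k=|n-\zeta_k|+2^{-k}$.

Given $r_k>0$, define a measure $\omega_k^L$ on each good line $L$ as follows. If every
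segment $S\subset L$ of length at most $2r_k$ satisfies $|D^d_Lu|(S)\leq2^{-k}$, put
$\omega_k^L=g_k|D_L^ju|$. Otherwise put $\omega_k^L=g_k|D_L^ju|+|D^d_Lu|$.

The measure $D^d_Lu$ is finite and has no atoms, so on each good line the first case occurs
once $r_k$ is small. By \eqref{slicing} and dominated convergence, we can choose
$r_k\leq2^{-k}$ such that
\begin{equation}\label{omega}
\int\omega_k^L(L)\,dL\leq C2^{-k}\quad\text{for the first $k$ directions in }\mathcal D.
\end{equation}
We also require that $\Phi_{r_k}(u,\Omega)\leq\Phi+1/k$, and that $\zeta_k$ oscillates by at
most $2^{-k}$ on squares of side $r_k$.

For a square $Q\subset\Omega$ of side $r_k$ with centre $x_Q$, choose a unit vector $\eta_Q$
with $\zeta_k(x_Q)\in\R\eta_Q$. Let $\pi_Q$ be the orthogonal projection of $\R^m$ onto
$\eta_Q^\perp$. On $Q\cap J_u$ we have $|\pi_Qn|\leq|n-\zeta_k(x_Q)|\leq g_k$. Hence, for
every segment $S\subset Q$ on a good line $L$,
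\begin{equation}\label{width}
V(\pi_Qu,S)\leq2^{-k}+\omega^L_k(S).
\end{equation}

\step{2}{Choice of the grids}
Consider the translates of the square grid of side $r_k$. Sums over $Q$ will run over the
grid squares contained in $\Omega$, and $\omega_k(\partial Q)$ denotes the sum of the
measures $\omega_k^L$ of the four sides. By Fubini's theorem, \eqref{mean} and
\eqref{omega}, the mean over all translates of
$$
\sum_QP(u,Q)+\frac{r_k}k\sum_QV(u,\partial Q)+2^{k/2}r_k\sum_Q\omega_k(\partial Q)
$$
is at most $\Phi+C/k$. Choose a translate for which this expression is at most $\Phi+C/k$,
all lines are good, and all vertices lie outside $S_u$. Then
\begin{equation}\label{sums}
r_k\sum_QV(u,\partial Q)\leq Ck,\qquad r_k\sum_Q\omega_k(\partial Q)\leq C2^{-k/2}.
\end{equation}
Along a subsequence, the measures $\mu_k=\sum_QP(u,Q)\delta_{x_Q}$ converge weakly-$*$ in
$\Omega$ to a measure $\mu$ with $\mu(\Omega)\leq\Phi$.

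\step{3}{Choice of the admissible lines}
For a good line $L$ parallel to $e\in\mathcal D$, put
$$
a_k(L)=\sum_{Q\cap L\neq\emptyset}\big(r_k+V(u,\partial Q)\big),\qquad
b_k(L)=\omega_k^L(L)+\sum_{Q\cap L\neq\emptyset}\omega_k(\partial Q).
$$
The lines parallel to $e$ that meet a given $Q$ have measure at most $2r_k$. By
\eqref{omega} and \eqref{sums}, for large $k$ we have $\int a_k\,dL\leq Ck$ and
$\int b_k\,dL\leq C2^{-k/2}$. So a tail of the series $\sum_k(k^{-3}a_k+2^{k/4}b_k)$ is
integrable, and for almost every $L$
\begin{equation}\label{rates}
a_k(L)=O(k^3),\qquad b_k(L)=O(2^{-k/4}).
\end{equation}
Call $L$ admissible if it satisfies \eqref{rates}, is null for $\mu+|Du|$, is not a line of
any of the chosen grids, and meets these grids only outside $S_u$. The last three
requirements exclude countably many lines in each direction. This gives (i) and (ii).

\step{4}{Estimate on the cut cells}
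Let $R$ be good, with sides on admissible lines $L_1,\dots,L_N$. For large $k$, all grid
squares that meet $R$ lie in $\Omega$. The sets $Q\cap R$ with non-empty interior are good
polygons, and they tile $R$.

Suppose that $Q\not\subset R$. Then $Q$ meets some $L_i$. The boundary of $Q\cap R$ consists
of at most $N+4$ segments, lying on $\partial Q$ or on the lines $L_i$. By \eqref{width} and
\eqref{rates}, the curve $\Gamma(u,Q\cap R)$ stays within distance
$$
2r_k+(N+4)2^{-k}+\sum_ib_k(L_i)=O(2^{-k/4})
$$
of a line with direction $(0,\eta_Q)$. The total length of all these curves is at most
$4\sum_ia_k(L_i)+V(u,\partial R)=O(k^3)$. Lemmas~\ref{subadd} and \ref{Pprop}(iii) now give
$$
P(u,R)\leq\mu_k(R)+O(k^32^{-k/4}).
$$
Since $R$ is compact, the upper limit of $\mu_k(R)$ along the subsequence is at most
$\mu(R)$. This proves (iii).
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

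\subsection{Strict convergence bounds the Plateau areas}\label{sec:lower}

We show that if $v_k\in C^1(\Omega,\R^m)$ converge to $u$ m-strictly, then
\begin{equation}\label{lower}
\Phi_r(u,\Omega)\leq\liminf_{k\to\infty}\A(v_k,\Omega)\quad\text{for every }r>0.
\end{equation}

\begin{proof}
Pass to a subsequence that realizes the lower limit, and then to the subsequence of
Lemma~\ref{strictlines}. For almost every $x\in\Omega_r$, Lemma~\ref{continuity} applies on
$Q=Q(x,r)$. The graph of $v_k$ over $Q$ is a spanning disc, so
\begin{equation}\label{pointwise}
P(u,Q)=\lim_kP(v_k,Q)\leq\liminf_k\A(v_k,Q).
\end{equation}
By Fubini's theorem, $\int_{\Omega_r}\A(v_k,Q(x,r))\,dx\leq r^2\A(v_k,\Omega)$. Fatou's lemma
gives \eqref{lower}.
\end{proof}

\subsection{Approximation of maps with bounded Plateau areas}\label{sec:upper}

Assume that $\liminf_{r\to0}\Phi_r(u,\Omega)<\infty$. Take $\mu$ and the admissible lines
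from Proposition~\ref{transfer}. We construct smooth maps $v_k$ such that
\begin{equation}\label{upper}
v_k\to u\text{ area-strictly},\qquad\limsup_{k\to\infty}\A(v_k,\Omega)\leq\mu(\Omega).
\end{equation}
If $u\in W^{1,1}$, they will also converge to $u$ in $W^{1,1}$.

\begin{proof}
Fix $0<\eps<1$.

\step{1}{Choice of a starting grid}
For almost every translate of the dyadic system, all dyadic lines are admissible and all
dyadic vertices lie outside $S_u$. Fix such a translate. For $\delta>0$, subdividing a
Whitney decomposition gives a locally finite tiling of $\Omega$ by closed dyadic squares $W$
of diameter less than $\delta$.

Write $Du=B|Du|$. Alberti's theorem \cite{Al} states that $B$ has rank one $|D^su|$-almost
everywhere. By Lusin's theorem, there is a compact set $K\subset\Omega$ with $|K|=0$ and
$|D^su|(\Omega\setminus K)<\eps^2/2$, on which $B$ is continuous and has rank one and norm
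one. If $u\in W^{1,1}$, take $K=\emptyset$.

Call $W$ \emph{singular} if it meets $K$, and \emph{regular} otherwise. For regular $W$, let
$A_W$ be the mean of $\nabla u$ over $W$, and put $\Delta_W=|Du-A_W\Leb|(W)$. For singular
$W$, choose unit vectors $\eta_W\in\R^m$ and $\nu_W\in\mathcal D$ such that
$\eta_W\otimes\nu_W$ is within $\delta$ of a value of $B$ on $K\cap W$, and put
$$
\Delta_W=|W|+\int_W|B-\eta_W\otimes\nu_W|\,d|Du| .
$$

As $\delta\to0$, the piecewise means of $\nabla u$ converge to $\nabla u$ in $L^1$. The
singular squares lie in the $\delta$-neighbourhood of $K$, and $B$ is uniformly continuous
on $K$. We can therefore fix $\delta$ such that
\begin{equation}\label{Delta}
\sum_W\Delta_W<\eps^2 .
\end{equation}
For a singular square, with $\eta=\eta_W$ and $\nu=\nu_W$, we have
\begin{equation}\label{rankone}
h_\eta(D_\nu u)(W)\leq\Delta_W,\qquad|D_{\nu^\perp}u|(W)\leq\Delta_W .
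\end{equation}

\step{2}{Choice of guidelines}
Fix $W$ and a small number $0<b<\eps$. If $W$ is regular, put $\nu=e_1$ and $a=b$. If $W$ is
singular, put $\nu=\nu_W$ and $a=\eps b$. The \emph{guidelines} of $W$ form a rectangular
lattice. It consists of lines parallel to $\nu$, spaced at distance $b$, and lines parallel
to $\nu^\perp$, spaced at distance $a$.

The guidelines cut $W$ into finitely many polygons of diameter at most $2b$, which we call
\emph{cells}. For almost every translate of the lattice, all cells are good and have their
sides on admissible lines. To each cell $R$ we assign a number $E(R)$, namely the right-hand
side of one of the estimates in Theorem~\ref{extension}, computed with $u$ in place of
$\varphi$. We use
\begin{itemize}
\item \eqref{ext2} with $A=A_W$, if $W$ is regular;
\item \eqref{ext3} with $\eta=\eta_W$, if $W$ is singular and $R$ is a full lattice
rectangle;
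\item \eqref{ext2} with $A=0$, for the other cells of a singular $W$.
\end{itemize}
In the second case, the integral of $h_\eta(\partial_\nu u)$ over a side $S_i\subset L$
means $h_\eta(D_Lu)(S_i)$.

We average over the translates of the lattice. If $W$ is regular, then \eqref{mean}, applied
to $u-A_Wx$, bounds the mean of $\sum_{R\subset W}E(R)$ by
$$
C\Delta_W+Cb\,V(u-A_Wx,\partial W).
$$

Now let $W$ be singular. Up to endpoints, each piece of a guideline belongs to at most two
cells, and it is the side $S_0$ of at most one. By \eqref{mean} and \eqref{rankone}, the four
terms in \eqref{ext3}, summed over the full rectangles, have means at most
$$
|Du|(W),\qquad C\Delta_W,\qquad C\eps^{-1}\Delta_W,\qquad C\big(\eps|Du|(W)+\Delta_W\big),
$$
respectively. The other cells lie within distance $2b$ of $\partial W$. Their contribution
has mean at most
$$
Cb\,V(u,\partial W)+C\eps^{-1}|Du|\big(\{x\in W:\dist(x,\partial W)\leq2b\}\big).
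$$
This tends to zero with $b$, because $|Du|(\partial W)=0$.

Choose $\eps_W>0$ with $\sum_W\eps_W<\eps$. For each $W$, take $b$ sufficiently small and
then a translate for which the sum does not exceed its mean. We obtain
\begin{equation}\label{cellsum}
\sum_{R\subset W}E(R)\leq
\begin{cases}
C\Delta_W+\eps_W,&W\text{ regular},\\
(1+C\eps)|Du|(W)+C\eps^{-1}\Delta_W+\eps_W,&W\text{ singular}.
\end{cases}
\end{equation}

\step{3}{Linearization on the grid}
The boundaries of all the cells form a locally finite graph in $\Omega$, whose vertices lie
outside $S_u$. Choose $\eps_R>0$ with $\sum_R\eps_R<\eps$. On each edge of this graph,
replace $u$ by a piecewise affine interpolant $\varphi$ whose nodes lie outside $S_u$ and
include the endpoints. Then $\varphi$ is continuous on the graph.

Each cell has finitely many edges, and each edge belongs to two cells. By
Remark~\ref{interpolation}, we can take the nodes so dense that, for every cell,
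\begin{equation}\label{linear}
P(\varphi,R)\leq P(u,R)+\eps_R,\qquad\int_{\partial R}|\varphi-u|\leq\eps_R .
\end{equation}
By Jensen's inequality, interpolation increases neither the variation of $u-Ax$ nor the
integral involving $h_\eta$. So the estimate assigned to $R$, computed with $\varphi$, is at
most $E(R)$.

\step{4}{Extension and area estimate}
In each cell, extend $\varphi$ by Theorem~\ref{extension}, so that \eqref{ext1} and the
assigned estimate hold with error at most $\eps_R$. The extensions glue to a locally
Lipschitz map $v:\Omega\to\R^m$. The cell boundaries are $\mu$-null. Hence \eqref{linear}
and Proposition~\ref{transfer}(iii) give
$$
\A(v,\Omega)\leq\sum_R\big(\mu(R)+2\eps_R\big)\leq\mu(\Omega)+2\eps .
$$

\step{5}{Variation estimates}
In this step $C$ may also depend on $|Du|(\Omega)$. Let $\Omega'$ and $\Omega''$ be the
unions of the regular and of the singular squares. By \eqref{Delta} and \eqref{cellsum},
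\begin{equation}\label{gradient}
\int_{\Omega'}|\nabla v-\nabla u|\leq C\eps,\qquad
\int_{\Omega''}|\nabla v|\leq|Du|(\Omega'')+C\eps,\qquad|\Omega''|\leq\eps^2 .
\end{equation}
Therefore
$$
\int_\Omega\sqrt{1+|\nabla v|^2}\leq\int_\Omega\sqrt{1+|\nabla u|^2}+|D^su|(\Omega)+C\eps .
$$

Since $\partial R\cap S_u$ is countable, the trace of $u$ on $\partial R$ is its restriction.
Integrating along horizontal chords of the convex set $R$ gives
$$
\int_R|v-u|\leq\diam R\Big(\int_R|\nabla v|+|Du|(R)+\int_{\partial R}|\varphi-u|\Big).
$$
All cells have diameter at most $2\eps$, so $\|v-u\|_{L^1(\Omega)}\leq C\eps$.

Finally, $\nabla v$ is locally bounded, and
$|M(\xi)-M(\xi')|\leq C|\xi-\xi'|(1+|\xi|+|\xi'|)$. Mollification with a partition of unity
therefore gives a smooth map $w$ with
$$
\int_\Omega\big(|w-v|+|M(\nabla w)-M(\nabla v)|\big)<\eps .
$$
Let $\eps\to0$. By lower semicontinuity the maps $w$ converge area-strictly, which proves
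\eqref{upper}. If $u\in W^{1,1}$, then $\Omega'=\Omega$, and \eqref{gradient} gives
convergence in $W^{1,1}$.
\end{proof}

We can now complete the proof of Theorem~\ref{main}. Let $\rA_{\rm m}$ and $\rA_{\rm as}$ be
the m-strict and area-strict relaxations. By \eqref{lower}, \eqref{upper} and
Proposition~\ref{transfer},
$$
\sup_{r>0}\Phi_r\leq\rA_{\rm m}\leq\rA\leq\rA_{\rm as}\leq\liminf_{r\to0}\Phi_r ,
$$
the last inequality being trivial if its right-hand side is infinite. So all these
quantities are equal. If they are finite, Proposition~\ref{transfer} shows that $u$
satisfies \eqref{PC} with $\lambda=\mu$. Conversely, \eqref{PC} implies
$\Phi_r\leq\lambda(\Omega)$ for every $r$. \qed

\section{Proofs of the consequences}\label{sec:cons}

\subsection{The relaxed measures}

\begin{proof}[Proof of Theorem~\ref{measure}]
Suppose first that $\rA(u,\Omega)<\infty$, and take $\mu$ from Proposition~\ref{transfer}.
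On $\Omega_r$ put
$$
f_r(x)=r^{-2}P(u,Q(x,r)),\qquad g_r(x)=r^{-2}\mu(Q(x,r)).
$$
Then $f_r\leq g_r$ almost everywhere, and
$\int_{\Omega_r}g_r\leq\mu(\Omega)\leq\lim_{r\to0}\int_{\Omega_r}f_r$. Hence
\begin{equation}\label{fg}
\int_{\Omega_r}|g_r-f_r|\to0 .
\end{equation}
Applying Theorem~\ref{main} to an open set $U\subset\Omega$ gives
$$
\rA(u,U)=\lim_{r\to0}\int_{U_r}f_r=\lim_{r\to0}\int_{U_r}g_r=\mu(U).
$$
If \eqref{PC} holds with $\lambda$, the same formula gives $\mu(U)\leq\lambda(U)$ for all
open $U$. Thus $\mu\leq\lambda$.

Next we find the density of $\mu$. We have $g_r\to d\mu/d\Leb$ almost everywhere. By
\eqref{fg}, it suffices to show that $f_r\to|M(\nabla u)|$ locally in measure. By
\eqref{affine} with $A=\nabla u(x)$, this follows if
$$
\frac1r\int_{\partial Q(x,r)}|\nabla u(y)-\nabla u(x)|\,d\mathcal H^1(y)
+\frac1r\sum_{S}|D^s_Lu|(S)\to0
$$
locally in measure, where $S\subset L$ runs over the sides of $Q(x,r)$. The first term tends
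to zero in $L^1$, by continuity of translations. The second is a sum of translates of the
functions
$$
x\mapsto r^{-1}|D_L^su|\big([x-re_i/2,\,x+re_i/2]\big),
$$
where $L$ is the line through $x$ parallel to $e_i$. These tend to zero almost everywhere,
by differentiation of singular measures on each line. Hence they and their translates tend
to zero in measure.

Now let $u$ be arbitrary and let $t\geq1$. We have
\begin{equation}\label{scaling}
0\leq t^{-2}|M(t\xi)|-|\xi_1\wedge\xi_2|\leq t^{-1}(1+|\xi|).
\end{equation}
Therefore, for every open $U\subset\Omega$,
\begin{equation}\label{AJ}
\rJ(u,U)\leq t^{-2}\rA(tu,U)\leq\rJ(u,U)+t^{-1}\big(|U|+|Du|(U)\big).
\end{equation}
Write $\Gamma(u,Q)=(X,Y)$ for $Q=Q(x,r)$. Then $t^{-2}P(tu,Q)$ is the Plateau area of
$(X/t,Y)$, while $P_0(u,Q)$ is that of $(x/t,Y)$. By Lemma~\ref{Pprop}(ii),
$$
|t^{-2}P(tu,Q)-P_0(u,Q)|\leq Ct^{-1}r\big(r+V(u,\partial Q)\big).
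$$
Multiply by $r^{-2}$ and integrate over $\Omega_r$. By \eqref{slicing}, the right-hand side
becomes at most $Ct^{-1}(|\Omega|+|Du|(\Omega))$. Apply Theorem~\ref{main} to $tu$, use
\eqref{AJ} and let $t\to\infty$. This proves the formula for $\rJ$.

If $\rA(u,\Omega)<\infty$, then \eqref{AJ} shows that the measures $t^{-2}\rA(tu,\cdot)$ are
finite and converge uniformly on open sets to $\rJ(u,\cdot)$. By regularity they converge in
total variation, so $\rJ(u,\cdot)$ is the trace of a measure $\tau$. Taking $t=1$ in
\eqref{AJ} gives $\tau\leq\mu\leq\tau+\Leb+|Du|$. Also $|Du|\leq\mu$, since
$|\xi|\leq|M(\xi)|$. Taking singular parts completes the proof.
\end{proof}

\subsection{Approximation of Sobolev maps}

\begin{proof}[Proof of Corollary~\ref{inarea}]
If the maps $v_k$ exist, they converge strictly. The Plateau condition then follows from
\eqref{pointwise}.

Conversely, the Plateau condition gives $\Phi_r(u,\Omega)\leq\A(u,\Omega)$.
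Subsection~\ref{sec:upper} provides smooth maps $v_k\to u$ in $W^{1,1}$ with
$\limsup_k\A(v_k,\Omega)\leq\A(u,\Omega)$. Thus $M(\nabla v_k)\to M(\nabla u)$ in measure,
and by Fatou's lemma the $L^1$ norms converge. Together these imply convergence in $L^1$.
\end{proof}

The last proof uses homogeneous extensions with a filling concentrated near a point. This
device appears in Bethuel's work \cite{Be} and, for the Jacobian, in Paolini's \cite{Pa}.

\begin{proof}[Proof of Theorem~\ref{sobolev}]
\step{1}{Lower bound for weak convergence}
Let $v_k\in C^1(\Omega,\R^m)$ converge weakly to $u$ in $W^{1,p}$. Pass to a subsequence that
realizes $\liminf_k\A(v_k,\Omega)$ and converges locally in $L^p$ on almost every horizontal
and vertical line. Fix $r,\delta>0$. For almost every square $Q=Q(x,r)$,
$$
P(u,Q)\leq\liminf_k\Big(\A(v_k,Q)+\delta\int_{\partial Q}|\nabla v_k|^p\Big).
$$
Indeed, suppose that the lower limit is finite. A subsequence realizing it is bounded in
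$W^{1,p}(\partial Q)$. It therefore converges uniformly on $\partial Q$ with bounded
lengths, and Lemma~\ref{Pprop}(ii) applies.

Integrate in $x$, use Fatou's lemma, and let $\delta\to0$. This gives \eqref{lower}, and
hence $\rA(u,\Omega)\leq\liminf_k\A(v_k,\Omega)$.

\step{2}{Choice of the cells}
For the upper bound, assume that $\rA(u,\Omega)<\infty$ and take $\mu$ from
Proposition~\ref{transfer}. Constants may now depend on $p$. We discard a null family of
lines, so that on each admissible line $\nabla u$ belongs to $L^p$ and gives the tangential
derivative of $u$. Fix $0<\eps<1$, and tile $\Omega$ by squares $W$ of diameter less than
$\delta$, as in Subsection~\ref{sec:upper}.

Let $A_W$ be the mean of $\nabla u$ on $W$ if this mean has norm at most $\Lambda$, and let
$A_W=0$ otherwise. Put
$$
G_W=(1+|A_W|^2)|\nabla u-A_W|+|\nabla u-A_W|^p .
$$
The squares on which the mean exceeds $\Lambda$ have total measure at most
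$\|\nabla u\|_{L^1}/\Lambda$. Choosing first $\Lambda$ large and then $\delta$ small, we get
$\sum_W\int_WG_W<\eps$.

Divide $W$ into equal squares of small side $b=b_W<1$. Move each interior dividing line by
less than $b/4$ to an admissible line, on which the integral of $G_W$ is at most twice its
average over the allowed positions. We choose the lines successively, so that all vertices
lie outside $S_u$. The resulting cells $R$ are good rectangles with sides between $b/2$ and
$3b/2$. If the numbers $b_W$ are small enough, then
\begin{equation}\label{Gsum}
\sum_W\sum_{R\subset W}b_W\int_{\partial R}G_W
\leq\sum_W\Big(C\int_WG_W+b_W\int_{\partial W}G_W\Big)\leq C\eps .
\end{equation}
Choose $\eps_R$ and an interpolant $\varphi$ as in \eqref{linear}, requiring also that
$\int_{\partial R}|\varphi-u|^p\leq\eps_R$.

\step{3}{Extension}
Fix $R\subset W$, and write $A=A_W$, $\psi=\varphi-Ax$ and $V=V(\psi,\partial R)$. Let
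$P(\psi)$ be the Plateau area of the curve $\psi$ in $\R^m$. We claim that
\begin{equation}\label{twocases}
|M(A)||R|+P(\psi)\leq P(\varphi,R)+C(1+|A|^2)\,bV .
\end{equation}
If $V\leq b$, this follows from \eqref{affine} and from $P(\psi)\leq2V^2$. If $V>b$, then
$|M(A)||R|\leq C(1+|A|^2)bV$. In this case Lemma~\ref{Pprop}(ii) and projection onto $\R^m$
give $P(\psi)\leq P(\varphi,R)+C|A|b(V+|A|b)$, and the claim follows again.

Let $F:R\to\R^m$ be a Lipschitz extension of $\psi$ with $\J(F,R)\leq P(\psi)+\eps_R$. Let
$R'$ be the rectangle obtained by shrinking $R$ about its centre by a factor $\kappa<1$. On
$R'$, let $w$ be the rescaled copy of $F$. On $R\setminus R'$, let $w$ be the extension of
$\psi$ that is constant on rays from the centre. Put $v=Ax+w$.

On $R\setminus R'$ the matrix $\nabla w$ has rank at most one, so
$|M(\nabla v)|\leq|M(A)|+C(1+|A|)|\nabla w|$. Since $p<2$, for $q\in\{1,p\}$ we have
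$$
\int_{R\setminus R'}|\nabla w|^q\leq Cb\int_{\partial R}|\psi'|^q,\qquad
\int_{R'}|\nabla w|^q=\kappa^{2-q}\int_R|\nabla F|^q .
$$
Moreover, $\A(v,R')\to\J(F,R)$ as $\kappa\to0$. Take $\kappa$ small. Using \eqref{twocases},
and Jensen's inequality to return from $\varphi$ to $u$, we obtain
$$
\A(v,R)+\int_R|\nabla v-A|^p\leq P(u,R)+Cb\int_{\partial R}G_W+C\eps_R
$$
and, separately,
$$
\int_R|\nabla v-A|^p\leq Cb\int_{\partial R}G_W+\eps_R .
$$

The maps glue to a locally Lipschitz map $v$ on $\Omega$. By \eqref{Gsum} and
Proposition~\ref{transfer},
$$
\A(v,\Omega)\leq\mu(\Omega)+C\eps,\qquad\|\nabla v-\nabla u\|_{L^p}^p\leq C\eps .
$$
The Poincar\'e inequality with boundary term on each cell gives
$\|v-u\|_{L^p}^p\leq C\eps$. We mollify as before and let $\eps\to0$. Since
$\mu(\Omega)=\rA(u,\Omega)$, this proves the assertion about $\A$.

\step{4}{The Jacobian}
Let $v_k$ converge weakly to $u$. Apply Step 1 to $tv_k$, use \eqref{scaling} and
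\eqref{AJ}, and let $t\to\infty$. This gives $\liminf_k\J(v_k,\Omega)\geq\rJ(u,\Omega)$.
Conversely, Step 3 applied to $tu$ shows that the relaxation of $\J$ in the strong topology
is at most $t^{-2}\rA(tu,\Omega)$. By \eqref{AJ}, this tends to $\rJ(u,\Omega)$ as
$t\to\infty$.
\end{proof}

\end{document}
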